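\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\konvD}{\xrightarrow{\;\mathcal{D}\;}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Gaussian Characterization of Distributional Limits\\ for Empirical Optimal Transport}
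\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the empirical optimal transport (OT) cost, centered at its population value and scaled by $\sqrt n$, converges to the supremum of a tight Gaussian process over the Kantorovich potentials. Hundrieser, Klatt, Staudt and Munk proved this limit assuming that the $c$-concave functions form a Donsker class, together with compactness and equicontinuity conditions.

For every bounded continuous cost on Polish spaces, we show that the limit is \emph{equivalent} to two conditions on the population problem. First, capping the density of couplings at $K$ raises the cost by $o(K^{-1/2})$. Second, the nearly optimal potentials of the capped problem are Kantorovich potentials, up to a set of vanishing Gaussian width and an $L^1$ error of order $K^{-1/2}$. Neither condition involves a sample, and potentials need not be unique. Both conditions hold if the $c$-concave functions on either space are merely \emph{pregaussian}, which is strictly weaker than the Donsker property.
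\end{abstract}

\noindent\textbf{\textit{Keywords:}} Central limit theorem, optimal transport, capacity constraint, Gaussian width, Bernoulli process, Kantorovich potential

\smallskip
\noindent\textbf{\textit{MSC 2020:}} 60F05, 60G15, 62E20, 49Q22

\section{Introduction}

In statistical practice, transport costs are computed from samples, and confidence statements about them rest on the limit law of the estimation error. Let $\mu$ and $\nu$ be probability measures on Polish spaces $\XC$ and $\YC$. We assume throughout:
\begin{itemize}
\item[\textbf{(C)}] The cost $c\colon\XC\times\YC\to\R_+$ is bounded and continuous.
\end{itemize}
After scaling, $0\le c\le1$. With $\Pi(\mu,\nu)$ the set of couplings, Kantorovich duality reads
\[
\OT_c(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int c\dif\pi=\max_{f\in\FC_c}\ \mu(f)+\nu(f^c).
\]
Here $\FC_c=\{\inf_y c(\cdot,y)-g(y): -1\le g\le0\}$ and $f^c=\inf_x c(x,\cdot)-f(x)$. The maximizers form the set $S=S_c(\mu,\nu)$ of Kantorovich potentials. We write $\FC_c^c$ and $S^c$ for the corresponding sets of conjugates. Let $\mu_n$ and $\nu_m$ be the empirical measures of two independent i.i.d.\ samples, and let $\GG_\mu$, $\GG_\nu$ be independent centered Gaussian processes with covariances $\mathrm{Cov}_\mu$, $\mathrm{Cov}_\nu$. We study the central limit theorem (CLT)
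\begin{equation}\label{eq:clt}
\sqrt n\big(\OT_c(\mu_n,\nu)-\OT_c(\mu,\nu)\big)\konvD\sup_{f\in S}\GG_\mu(f).
\end{equation}

This limit was found for finite and countable spaces by Sommerfeld and Munk \cite{SM} and Tameling, Sommerfeld and Munk \cite{TSM}. The closest work to ours is that of Hundrieser, Klatt, Staudt and Munk \cite[Theorem 2.2]{HKSM}. They prove \eqref{eq:clt} under (C) when $\FC_c$ is $\mu$-Donsker, the cost is equicontinuous, and either both spaces are locally compact or $\XC$ is compact. For sampling from $\nu$ they assume that $\FC_c^c$ is $\nu$-Donsker, and for two samples they assume both Donsker properties. The extension to estimated costs in \cite{HMWM} also rests on a Donsker assumption.

A second line of work \cite{dBL,dBGL} covers all Euclidean dimensions, but requires unique potentials and centers at the expectation; see the survey \cite{survey}. Recent results on potentials, other functionals and null fluctuations \cite{GMS,Kono,FM} concern regular Euclidean models. To our knowledge, necessary and sufficient conditions for \eqref{eq:clt} have been available only in special cases, such as $\mu=\nu$ on the real line with the distance as cost \cite{GZ,dBGM}.

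We give such conditions for general $c$, $\mu$ and $\nu$. They are expressed through \emph{capacity constrained} transport \cite{KMS}. For $K\ge1$ let
\[
a_K=\min\Big\{\int c\dif\pi:\ \pi\in\Pi(\mu,\nu),\ \pi\le K\mu\otimes\nu\Big\}-\OT_c(\mu,\nu).
\]
With $(f\oplus g)(x,y)=f(x)+g(y)$, the dual objective of this problem and its set of nearly optimal pairs are
\begin{align*}
\DC_K(f,g)&=\mu(f)+\nu(g)-K\int(f\oplus g-c)_+\dif(\mu\otimes\nu),\\
\SC_K&=\big\{(f,g)\text{ Borel}:\ |f|,|g|\le2,\ \DC_K(f,g)\ge\OT_c(\mu,\nu)-K^{-1/2}\big\}.
\end{align*}
The \emph{Gaussian width} $w_\nu(T)$ of $T\subset L^2(\nu)$ is the supremum of $\E\max_{h\in F}\GG_\nu(h)$ over finite $F\subset T$. The two conditions are the following.
\begin{itemize}
\item[\textbf{(A)}] $\sqrt K\,a_K\to0$ as $K\to\infty$.
\item[\textbf{(G)}] There are $C_1\ge1$ and sets $U_K\subset L^2(\nu)$ with $0\in U_K$ and $w_\nu(U_K)\to0$ such that, for all large $K$,
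\[
\sup_{(f,g)\in\SC_K}\mathrm{dist}_{L^1(\nu)}\big(g,\ S^c+U_K\big)\le C_1K^{-1/2}.
\]
\end{itemize}
Our main result (Theorem \ref{thm:main}) states that, whenever the limit process is tight on $S$, the CLT \eqref{eq:clt} holds \emph{if and only if} (A) and (G) hold. The same criterion governs the other one-sample limit and the two-sample limit. By the majorizing measure theorem \cite{Tal}, the criterion is purely geometric. In contrast, Talagrand's characterization of Donsker classes \cite{Tal87} involves the random geometry of the sample. We further show that all three limits hold if $\FC_c$ \emph{or} $\FC_c^c$ is pregaussian (Theorem \ref{thm:pre}). This contains \cite[Theorem 2.2]{HKSM} and needs neither compactness nor equicontinuity.

The empirical process need not converge in our setting, so the delta method is not available. For necessity (Section \ref{sec:nec}), we apply the theorem of Bednorz and Lata{\l}a \cite{BL} to potentials evaluated on the sample, and carry the resulting decomposition back to $L^2(\nu)$ along an empirical OT plan. For sufficiency (Section \ref{sec:suf}), we split the sample into batches, each of which corrects the marginal error of the previous one. The main step makes this error both subgaussian and uniformly small. It uses rounds of proposals and rejections, in the spirit of parallel load balancing \cite{ACMR}. The passage to two samples uses the sequential matching rule of \cite{GGPW,CKKZ}. Section \ref{sec:ex} shows that Theorem \ref{thm:pre} is a strict improvement and that neither (A) nor (G) implies the other. Two longer arguments are given in the appendix.

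\paragraph*{Notation}
We abbreviate $\OT=\OT_c(\mu,\nu)$ and $\delta_K=K^{-1/2}$, and $\pi_K$ is a minimizer in the definition of $a_K$. The norm of $L^p(\nu)$ is $\|\cdot\|_p$, and $\|\cdot\|$ is total variation. Constants $C$ are universal unless stated otherwise. Fix $f_0\in S$ and $g_0=f_0^c$. For $f\in S$ put $\bar f=f-f_0$, $\bar g_f=f^c-g_0$, $c_f=c-f\oplus f^c\ge0$, and $c_0=c_{f_0}$. Then
\begin{equation}\label{eq:bar}
\bar f\oplus\bar g_f=c_0-c_f,\qquad \mu(\bar f)+\nu(\bar g_f)=0 .
\end{equation}

\section{A Criterion for the Central Limit Theorem}

We use the following standard consequences of (C) \cite[Chapter 5]{Vil}. The functional $\OT_c$ is convex, weakly continuous, and Lipschitz in total variation, and OT plans can be selected measurably. Functions in $\FC_c$ and $\FC_c^c$ are bounded by $2$. Exchanging the two spaces exchanges $\FC_c$ with $\FC^c_c$ and $S$ with $S^c$, up to additive constants.

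\subsection{Main Result}

A class $T$ is \emph{$\nu$-pregaussian} if $\GG_\nu$ has a tight version in $\ell^\infty(T)$. Equivalently, $T$ is totally bounded for the standard deviation and $w_\nu\{h-h':h,h'\in T,\ \Var_\nu(h-h')\le\tau^2\}\to0$ as $\tau\to0$. Every Donsker class is pregaussian. By \eqref{eq:bar}, $\bar f(x)=-\bar g_f(y)$ almost surely under an OT plan. Hence $S$ is $\mu$-pregaussian if and only if $S^c$ is $\nu$-pregaussian.

\begin{theorem}\label{thm:main}
Assume \textup{(C)} and let $S$ be $\mu$-pregaussian. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $\sqrt n\,(\OT_c(\mu_n,\nu)-\OT)\konvD\sup_{f\in S}\GG_\mu(f)$.
\item[$(ii)$] $\sqrt m\,(\OT_c(\mu,\nu_m)-\OT)\konvD\sup_{f\in S}\GG_\nu(f^c)$.
\item[$(iii)$] Whenever $n,m\to\infty$ with $m/(n+m)\to\delta\in(0,1)$,
\[
\sqrt{\frac{nm}{n+m}}\big(\OT_c(\mu_n,\nu_m)-\OT\big)\konvD\sup_{f\in S}\Big(\sqrt\delta\,\GG_\mu(f)+\sqrt{1-\delta}\,\GG_\nu(f^c)\Big).
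\]
\item[$(iv)$] Conditions \textup{(A)} and \textup{(G)} hold.
\end{enumerate}
In this case \textup{(G)} holds with a universal constant $C_1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:strat}, each of $(i)$--$(iii)$ is equivalent to condition \eqref{eq:Z} below. Proposition \ref{prop:nec} shows that \eqref{eq:Z} implies $(iv)$ with a universal $C_1$. Proposition \ref{prop:suf} shows that $(iv)$ implies $(i)$.
\end{proof}

\begin{remark}[On the assumptions]
The assumption on $S$ says only that the process in the limit is tight on its index set. It is automatic when potentials are unique up to constants. We make no claim when this process is bounded but not tight, and we do not treat unbounded costs.
\end{remark}

\subsection{Probabilistic Tools}

A \emph{field} is a bounded, jointly measurable random function $\xi$ on $\YC$ with $\nu(\xi)=0$. It is \emph{$\sigma$-subgaussian} if $\E e^{\nu(\xi h)}\le e^{\sigma^2\|h\|_2^2/2}$ for all $h\in L^2(\nu)$. By H\"older's inequality, these constants add under sums of fields, whatever their dependence. Besides the Sudakov--Fernique inequality, we use three results.
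\begin{itemize}
\item[(T1)] \cite[Chapter 2]{Tal} If $\xi$ is $\sigma$-subgaussian, then $\E\sup_{h,h'\in T}\nu(\xi(h-h'))^2\le C\sigma^2w_\nu(T)^2$.
\item[(T2)] \cite[Theorem 1.1]{BL} Let $T\subset\R^N$ and $b=\E\sup_{t\in T}\sum_i\epsilon_it_i<\infty$, with independent uniform signs $\epsilon_i$. Then $T\subset T_1+T_2$, where $\sup_{T_1}\sum_i|t_i|\le Cb$ and $\E\sup_{T_2}\sum_iN_it_i\le Cb$ for independent standard normal $N_i$.
\item[(T3)] \cite[Theorem 2]{BLM} Let $Z$ be a bounded function of independent variables $X=(X_i)$, and let $Z_i'$ be its value after resampling $X_i$. If $\sum_i\E[(Z-Z_i')^2\mid X]\le v$, then $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2v}$ for all $\lambda\in\R$.
\end{itemize}

\begin{lemma}\label{lem:means}
Let $S$ be pregaussian. Each limit in $(i)$--$(iii)$ holds if and only if the upper limit of the means of its left side is at most the mean of its right side. In that case the means converge.
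\end{lemma}

\begin{proof}
We treat $(i)$; the other cases are identical. For finite $F\subset S$, duality gives
\begin{equation}\label{eq:RF}
R_n^F:=\OT_c(\mu_n,\nu)-\OT-\max_{f\in F}(\mu_n-\mu)(f)\ge0 .
\end{equation}
Scaled by $\sqrt n$, the maximum converges in law to $\max_F\GG_\mu$, and its mean converges too. For suitable $F$ this limit is close in $L^1$ to $\sup_S\GG_\mu$. The condition on the means then makes $\limsup\sqrt n\,\E R^F_n$ arbitrarily small, which gives $(i)$. Conversely, the left side of $(i)$ has bounded variance by (T3). So convergence in law implies convergence of the means.
\end{proof}

\subsection{Stability of Potentials}

The next lemma takes the place of compactness and equicontinuity assumptions.

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[$(a)$] Let $K_j\to\infty$, $|f_j|,|g_j|\le2$ and $\liminf\DC_{K_j}(f_j,g_j)\ge\OT$. Then a subsequence of $(f_j,g_j)$ converges in $L^2(\mu)\times L^2(\nu)$ to $(\varphi+a,\varphi^c-a)$ for some $\varphi\in S$, $a\in\R$.
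\item[$(b)$] For bounded $h,h'$ with $\mu(h)=\nu(h')=0$,
\[
\lim_{t\downarrow0}t^{-1}\big[\OT_c((1+th)\mu,(1+th')\nu)-\OT\big]=\sup_{f\in S}\mu(hf)+\nu(h'f^c).
\]
\item[$(c)$] If $\alpha_n\to\mu$ weakly and $f_n\in S_c(\alpha_n,\nu)$, then all weak cluster points of $f_n^c$ in $L^2(\nu)$ lie in $S^c+\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Along a subsequence, $f_j,g_j,e^{f_j},e^{g_j}$ have weak$^*$ limits $f,g,e^F,e^G$ in $L^\infty$. By convexity, $f\le F$ and $g\le G$. The products $e^{f_j\oplus g_j}$ converge weak$^*$ to $e^{F\oplus G}$, and $(f_j\oplus g_j-c)_+\to0$ in $L^1(\mu\otimes\nu)$. Hence $F\oplus G\le c$ almost everywhere.

By Lusin's theorem, $\mu$ is carried by countably many compact sets on which $F$ is continuous, each equal to the support of the restriction of $\mu$ to it. The same holds for $\nu$ and $G$. As $c$ is continuous, $F\oplus G\le c$ holds everywhere on a product of sets of full measure. Conjugating twice gives $\varphi\in\FC_c$ and $a\in\R$ with $F\le\varphi+a$ and $G\le\varphi^c-a$ almost everywhere. Since $\mu(f)+\nu(g)\ge\OT$, we get $\varphi\in S$, $f=F=\varphi+a$ and $g=G=\varphi^c-a$. Now $\mu(e^{f_j}-e^f-e^f(f_j-f))\to0$ forces $f_j\to f$ in $L^2$, and likewise $g_j\to g$.

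$(b)$ The lower bound is duality. For the upper bound, apply $(a)$ to optimal pairs of the perturbed problems.

$(c)$ Let $g$ be a cluster point. For bounded centered $h$ and small $t>0$,
\[
t\,\nu(hf_n^c)\le\OT_c(\alpha_n,(1+th)\nu)-\OT_c(\alpha_n,\nu).
\]
Letting $n\to\infty$ and then $t\downarrow0$ gives $\nu(hg)\le\sup_S\nu(hf^c)$. By $(a)$, the set $S^c$ is compact and convex in $L^2(\nu)$ modulo constants. The separation theorem concludes the proof.
\end{proof}

\subsection{Stratified Sampling}

A \emph{stratification} $\st$ is a pair of decompositions $\mu=q^{-1}\sum_{a=1}^q\mu^a$ and $\nu=q^{-1}\sum_{a=1}^q\nu^a$ into probability measures. An i.i.d.\ sample is obtained by first drawing a uniform \emph{label} $a$ for each point. A \emph{stratified} sample of size $n\in q\N$ instead has exactly $n/q$ independent points from each stratum. Denote the stratified empirical measures by $\mu_n^\st$, $\nu_m^\st$, and set
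\[
b_n=\E\,\OT_c(\mu_n^\st,\nu)-\OT,\qquad b_{n,m}=\E\,\OT_c(\mu_n^\st,\nu_m^\st)-\OT .
\]
By convexity and averaging over subsamples, these numbers are nonincreasing in each index, and $0\le b_n\le b_{n,m}$. Weak continuity gives $b_n\to0$.

Let $\GG_\mu^\st$ be the centered linear Gaussian process with variance $V_\st(f)=q^{-1}\sum_a\Var_{\mu^a}(f)\le\Var_\mu(f)$, and define $\GG_\nu^\st$ likewise. These variances can be made arbitrarily small on finitely many bounded functions. To do so, take a finite partition on whose cells the functions are nearly constant, take $q$ large, and let all but boundedly many strata be conditional laws on cells. If $S$ is pregaussian, a finite net and the Sudakov--Fernique inequality therefore give
\begin{equation}\label{eq:ws}
\inf_\st w_\st=0,\qquad\text{where }w_\st=\E\sup_{S}\GG_\mu^\st+\E\sup_{S^c}\GG_\nu^\st .
\end{equation}

\begin{proposition}\label{prop:strat}
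If $S$ is pregaussian, each of $(i)$--$(iii)$ is equivalent to
\begin{equation}\label{eq:Z}
\inf_\st\ \limsup_{n\to\infty}\sqrt n\,b_n=0. \tag{Z}
\end{equation}
\end{proposition}

\begin{proof}
Let (Z$'$) be the stronger condition with $b_{n,n}$ in place of $b_n$. It is symmetric in $\mu$ and $\nu$. We show in Appendix \ref{app:two} that $(i)$ and $(iii)$ each imply (Z$'$); by symmetry, so does $(ii)$. Here we show that (Z$'$) implies $(iii)$. The same argument without the second sample shows that (Z) implies $(i)$, and then (Z$'$) implies $(ii)$ by symmetry.

Fix $\st$ with $\limsup\sqrt n\,b_{n,n}\le\eps$. Let $N_a,M_a$ be the label counts of the i.i.d.\ samples, and put $z_a=\sqrt n(N_a/n-1/q)$ and $z_a'=\sqrt n(M_a/m-1/q)$. Let $\Phi_n(z,z')$ be the conditional mean of $\sqrt n(\OT_c(\mu_n,\nu_m)-\OT)$ given these counts.

Consider counts for which $(z,z')$ converges, and let $t=T/\sqrt n$ with $T$ large. The samples contain stratified samples of sizes $n'=q\lfloor(1-t)n/q\rfloor$ and $m'=q\lfloor(1-t)m/q\rfloor$. The empirical measures $\alpha_n,\beta_n$ of the remaining points converge in probability to $\mu+T^{-1}\sum z_a\mu^a$ and $\nu+T^{-1}\sum z_a'\nu^a$. By convexity,
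\[
\Phi_n\le\sqrt n\,b_{n',m'}+T\,\E\big[\OT_c(\alpha_n,\beta_n)-\OT\big]+o(1).
\]
Letting $n\to\infty$ and then $T\to\infty$, Lemma \ref{lem:stab}$(b)$ gives
\[
\limsup\Phi_n\le C_\delta\,\eps+\sup_{f\in S}\sum_a\big(z_a\mu^a(f)+z_a'\nu^a(f^c)\big).
\]
The Lipschitz property gives $\Phi_n=O(1+|z|+|z'|)$. The random vector $(z,z')$ is bounded in $L^2$ and asymptotically Gaussian. By Skorokhod's representation and Fatou's lemma, we may integrate the last bound against the limit law. The resulting Gaussian process has smaller increments than $\GG_\mu(f)+\sqrt{(1-\delta)/\delta}\,\GG_\nu(f^c)$, since it retains only the variance between strata. As $\eps$ is arbitrary, the Sudakov--Fernique inequality and Lemma \ref{lem:means} yield $(iii)$.
\end{proof}

\section{Necessity of the Criterion}\label{sec:nec}

A fixed element of $\SC_K$ is, with probability at least one half, nearly optimal for an empirical problem. We describe the nearly optimal empirical potentials by (T2) and then average over samples.

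\begin{proposition}\label{prop:nec}
Condition \eqref{eq:Z} implies \textup{(A)}, and it implies \textup{(G)} with a universal $C_1$.
\end{proposition}

\begin{proof}
Every coupling of $\mu_n^\st$ and $\nu$ is at most $n\mu_n^\st\otimes\nu$. The mean of an empirical OT plan is thus a coupling of $\mu$ and $\nu$ bounded by $n\mu\otimes\nu$. Hence $a_n\le b_n$, and (A) follows because $a_K$ is monotone.

For (G), fix $\eps\le1/3$ and $\st$ with $\limsup\sqrt n\,b_n<\eps$. It suffices to construct $U_K$ with $w_\nu(U_K)\le C\eps$ for all large $K$. Let $n=q\lceil\eps^2K/q\rceil$ and $N=2n$. For large $K$,
\[
N\le K/2,\qquad \sqrt N\delta_K\le2\eps,\qquad a_{K/2}\le b_N\le b_n\le\delta_K .
\]
Let $\omega=(X_1,\dots,X_N)$ be a stratified sample, and let $\gamma_\omega=N^{-1}\sum_i\delta_{X_i}\otimes\kappa_i$ be an OT plan to $\nu$. Define $A_\omega t=N^{-1}\sum_it_i\,\mathrm d\kappa_i/\mathrm d\nu$ for $t\in\R^N$. By Jensen's inequality,
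\begin{equation}\label{eq:contr}
\|A_\omega t\|_p^p\le N^{-1}\textstyle\sum_i|t_i|^p,\qquad p=1,2 .
\end{equation}

\emph{Step 1. A Bernoulli process.} Let $\sigma$ be uniform among the sign vectors that sum to zero on each stratum. Let $\mu_\sigma$ be the empirical measure of the $X_i$ with $\sigma_i=1$, and put $\Delta_\sigma=\OT_c(\mu_\sigma,\nu)-\OT_c(\mu_N^\st,\nu)$. The average $e_\omega=\E_\sigma\Delta_\sigma$ is nonnegative, with mean $b_n-b_N\le\delta_K$. Define
\[
T_\omega=\big\{t\in\R^N:\ N^{-1}\langle\sigma,t\rangle\le\Delta_\sigma+24\delta_K\text{ for all }\sigma\big\}.
\]
Let $Q$ be the orthogonal projection onto vectors that are constant on strata. We can couple $\sigma$ with independent signs $\epsilon$ so that $\E[\sigma\mid\epsilon]=\frac12(I-Q)\epsilon$. Indeed, on a stratum where $\epsilon$ has average $\beta$, flip uniformly chosen majority signs until the sum is zero. The result has conditional mean $(\epsilon-\beta)/(1+|\beta|)$. Then multiply the stratum by a further random sign of mean $(1+|\beta|)/2$.

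Suppose $e_\omega\le24\delta_K$ and $T_\omega\ne\emptyset$. By Jensen's inequality, the set $(I-Q)(T_\omega-T_\omega)$ satisfies the hypothesis of (T2) with $b\le CN\delta_K$. Since it contains $0$, we may shift the decomposition so that $0\in T_2$. Put $U_\omega=A_\omega T_2$, and let $B_1$ be the unit ball of $L^1(\nu)$. By \eqref{eq:contr} and the Sudakov--Fernique inequality,
\begin{equation}\label{eq:Uomega}
A_\omega(I-Q)(T_\omega-T_\omega)\subset U_\omega+C\delta_KB_1,\qquad w_\nu(U_\omega)\le C\sqrt N\delta_K\le C\eps .
\end{equation}

\emph{Step 2. Good samples.} Fix $(f,g)\in\SC_K$ and set
\[
\tilde f(x)=f(x)-N\int(f(x)+g(y)-c(x,y))_+\dif\nu(y).
\]
Weak duality gives $\mu|f-\tilde f|\le(\DC_{K/2}-\DC_K)(f,g)\le a_{K/2}+\delta_K\le2\delta_K$. Since $\E\gamma_\omega\le\frac K2\mu\otimes\nu$ and $|u|=u+2(-u)_+$,
\[
\E\int|c-f\oplus g|\dif\gamma_\omega\le\OT+b_N-\DC_K(f,g)\le2\delta_K .
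\]
By Lemma \ref{lem:stab}$(a)$ there is a pair $(f_1,g_1)=(\varphi+a,\varphi^c-a)$ with $\varphi\in S$ and $\mu|\tilde f-f_1|\le\tau_K$, where $\tau_K\to0$ does not depend on $(f,g)$. Call $\omega$ \emph{good} for $(f,g)$ if
\[
e_\omega+\int\big(|c-\tilde f\oplus g|+|c-f_1\oplus g_1|\big)\dif\gamma_\omega\le24\delta_K\quad\text{and}\quad\mu_N^\st|\tilde f-f_1|\le4\tau_K .
\]
The two left sides have means at most $6\delta_K$ and $\tau_K$. So $\omega$ is good with probability at least $1/2$.

Let $\omega$ be good. Couplings of $\mu_\sigma$ and $\nu$ are at most $N\mu_\sigma\otimes\nu$, so $\mu_\sigma(\tilde f)+\nu(g)\le\OT_c(\mu_\sigma,\nu)$. Therefore
\[
N^{-1}\sum_i\sigma_i\tilde f(X_i)=(\mu_\sigma-\mu^\st_N)(\tilde f)\le\Delta_\sigma+\int(c-\tilde f\oplus g)\dif\gamma_\omega .
\]
Thus $(\tilde f(X_i))_i\in T_\omega$, and in the same way $(f_1(X_i))_i\in T_\omega$. The vector $t=((f_1-\tilde f)(X_i))_i$ lies in $T_\omega-T_\omega$. Conditioning on $y$ under $\gamma_\omega$ shows $\|g-g_1-A_\omega t\|_1\le24\delta_K$.

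The entries of $Qt$ are at most $4q\tau_K$ in absolute value. Hence $A_\omega Qt$ lies in the centered $L^2$ ball of radius $4q\tau_K$ in the range of $A_\omega Q$, which has width at most $4q^{3/2}\tau_K$. Add this ball to $U_\omega$. For large $K$ we still have $0\in U_\omega$ and $w_\nu(U_\omega)\le C\eps$, and by \eqref{eq:Uomega},
\begin{equation}\label{eq:good}
g-g_1\in U_\omega+C\delta_KB_1\qquad\text{whenever $\omega$ is good for $(f,g)$}.
\end{equation}
The set $U_\omega$ does not depend on $(f,g)$. For samples not covered by Step 1, put $U_\omega=\{0\}$.

\emph{Step 3. Averaging.} Let $\mathcal T\subset\SC_K$ be finite. By the law of large numbers there are samples $\omega_1,\dots,\omega_r$ such that, for each pair in $\mathcal T$, at least a third of them are good. Averaging \eqref{eq:good} over the good ones gives
\[
u(f,g)\in\frac3r\sum_{j=1}^r[0,1]\,U_{\omega_j}\qquad\text{with}\qquad\|g-g_1-u(f,g)\|_1\le C\delta_K .
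\]
Width is additive under sums of sets, so $w_\nu(\{0\}\cup u(\mathcal T))\le C\eps$. These two bounds confine $u(f,g)$ to a fixed ball of $L^2(\nu)$. Both are closed convex conditions and therefore survive weak limits. By Tychonoff's theorem, a single map $u$ satisfies them on all of $\SC_K$. Take $U_K=(\{0\}\cup u(\SC_K))+\R$.
\end{proof}

\section{Sufficiency of the Criterion}\label{sec:suf}

Condition (A) allows a population plan of density at most $n/L$ to be carried out by the sample, with a small subgaussian error in its second marginal. Condition (G) allows such an error to be corrected cheaply by another population plan. We write $[\gamma]_2$ for the second marginal of $\gamma$.

\begin{proposition}[Subgaussian rounding]\label{prop:round}
Assume \textup{(A)} and let $\eta>0$. There are $L\ge1$ and couplings $\bar\pi_n\in\Pi(\mu,\nu)$ with $\int c\dif\bar\pi_n=\OT+o(n^{-1/2})$ such that the following holds for large $n$. Call $\gamma$ admissible if it has first marginal $\mu$, $[\gamma]_2\le2\nu$ and $\gamma\le(n/L)\mu\otimes\nu$. For every admissible $\gamma$ there is a plan $\hat\gamma$, a measurable function of $\gamma$ and the sample, with first marginal $\mu_n$ and
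\[
\E\hat\gamma=\tfrac12(\gamma+\bar\pi_n),\qquad \E\big\|[\hat\gamma]_2-[\E\hat\gamma]_2-\xi\nu\big\|=O(n^{-2/3})
\]
uniformly in $\gamma$. Here $\xi$ is an $L/\sqrt n$-subgaussian field with $|\xi|\le\eta$.
\end{proposition}

The proof is in Appendix \ref{app:round}. In this section, $Q$ denotes conditional expectation under $\nu$ given a finite partition of $\YC$.

\begin{lemma}[Correction of marginals]\label{lem:abs}
Assume \textup{(A)} and \textup{(G)}. Suppose that $a_K\le\delta_K$, the bound in \textup{(G)}, and
\begin{equation}\label{eq:small}
\sigma\,w_\nu\big((I-Q)(S^c+U_K)\big)\le1
\end{equation}
hold for all $K\ge K_0\ge2$. Let $\zeta$ be a $\sigma/\sqrt n$-subgaussian field with $Q\zeta=0$ and $|\zeta|\le1/(2C_1)$. For $K_0\le K\le n$ there is a plan $\gamma\in\Pi(\mu,(1+\zeta)\nu)$, depending measurably on $\zeta$, with
\[
\gamma\le K\mu\otimes\nu,\qquad\E\int c_0\dif\gamma\le C(\delta_K+K_0/n).
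\]
\end{lemma}

\begin{proof}
Let $M_K$ be the minimum of $\int c_0\dif\gamma$ over such plans, and take the minimizer whose density has least $L^2$ norm. The minimax theorem on the weak$^*$ compact set of densities with values in $[0,K]$ gives
\[
M_K=\sup_{f,g\text{ bounded}}\ \DC_K(f,g)-\OT+\nu(\zeta(g-g_0)).
\]
We may restrict to $|f|,|g|\le2$. Indeed, given $g$, an optimal $f(x)$ is the $1/K$-quantile of $c(x,\cdot)-g$ under $\nu$. So $0\le f\le1$ after opposite shifts of $f$ and $g$. As $0\le1+\zeta\le K$, truncating $g$ to $[-1,1]$ then does not decrease the objective.

Let $Z_K=\sup\{\nu(\zeta(h-g_0)):h\in S^c+U_K\}$. By (T1) and \eqref{eq:small}, $\E Z_K^2\le C/n$. Suppose $Z_K\le\delta_K/2$. Then (G) gives $\nu(\zeta(g-g_0))\le\delta_K$ on $\SC_K$, so the objective is at most $a_K+\delta_K$ there. For a pair with $D=\OT-\DC_K(f,g)>\delta_K$, concavity places $(f_0,g_0)+(\delta_K/D)(f-f_0,g-g_0)$ in $\SC_K$. Hence $\nu(\zeta(g-g_0))\le D$, and the objective is nonpositive. By Chebyshev's inequality,
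\[
\PP(M_K>2\delta_K)\le CK/n\qquad\text{for all }K\ge K_0 .
\]
Since $M_K$ is nonincreasing in $K$, we get $\PP(M_K>2^{j+1}\delta_K)\le C4^{-j}K/n$ as long as $4^{-j}K\ge K_0$. Summing over $j$ and using $M_K\le C$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:suf}
If $S$ is pregaussian, then \textup{(A)} and \textup{(G)} imply $(i)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Construction of a plan.} Put $\eta=1/(32C_1)$ and fix $\lambda\in(0,1)$. Let $L$ and $L'$ be the constants of Proposition \ref{prop:round} for the accuracies $\eta$ and $\lambda\eta$. Note that $L$ does not depend on $\lambda$. Let $\sigma=4(L+L')/\lambda$. Since $S^c$ is pregaussian, a finite net shows that $w_\nu((I-Q)S^c)$ is arbitrarily small for a suitable partition. Also $w_\nu((I-Q)U_K)\le w_\nu(U_K)\to0$. So we can fix $Q$ and $K_0$ as in Lemma \ref{lem:abs}.

Take disjoint batches of the sample, of sizes $n_k=\lfloor2^{-k}n\rfloor$ for $1\le k\le J=\lceil\frac23\log_2n\rceil$, with empirical measures $\mu^{(k)}$. Then $n_J\to\infty$ and $\|\mu_n-\sum_k2^{-k}\mu^{(k)}\|=O(n^{-2/3})$.

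Start with $\zeta_1=0$. Given $\zeta_k$, which depends only on earlier batches, let $\gamma_k$ be the plan of Lemma \ref{lem:abs} for $\zeta_k$, with $n_k$ in place of $n$ and $K=n_k/L$. Use batch $k$ to round $\gamma_k$ with accuracy $\eta$, and also to round $\pi_{n_k/L'}$ with accuracy $\lambda\eta$. Call the results $\hat\gamma_k$ and $\hat\gamma_k'$, with fields $\xi_k$ and $\xi_k'$. Set
\[
\Xi_k=\lambda\xi_k+(1-\lambda)\xi_k',\qquad\zeta_{k+1}=-\frac4\lambda(I-Q)\Xi_k .
\]
Then $|\zeta_{k+1}|\le16\eta=1/(2C_1)$, and $\zeta_{k+1}$ is $\sigma/\sqrt{n_{k+1}}$-subgaussian. So the construction continues. Define
\[
\Gamma=\sum_k2^{-k}\big(\lambda\hat\gamma_k+(1-\lambda)\hat\gamma_k'\big),\qquad\Xi=\sum_k2^{-k}\Xi_k .
\]
Call an error \emph{negligible} if its absolute value, or its total variation, has mean $o(n^{-1/2})$. Up to negligible errors, $\Gamma$ has first marginal $\mu_n$ and second marginal $\sum_k2^{-k}(1+\frac\lambda2\zeta_k+\Xi_k)\nu$. By the choice of $\zeta_{k+1}$, the latter equals $(1+Q\Xi)\nu$ up to $O(2^{-J})$. Moreover,
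\begin{equation}\label{eq:cost}
\E\int c_0\dif\Gamma\le C\lambda\sum_k2^{-k}\sqrt{L/n_k}+o(n^{-1/2})\le C\lambda\sqrt{L/n}+o(n^{-1/2}).
\end{equation}

\emph{Step 2. Reduction to $S$.} Let $f_n\in S_c(\mu_n,\nu)$. Integrating $(f_n-f_0)\oplus(f_n^c-g_0)\le c_0$ against $\Gamma$ gives, up to a negligible error,
\begin{equation}\label{eq:upper}
\OT_c(\mu_n,\nu)-\OT\le(\mu_n-\mu)(f_0)+\int c_0\dif\Gamma-\nu\big(\Xi\,Q(f_n^c-g_0)\big).
\end{equation}
The field $\Xi$ is $C(L+L')/\sqrt n$-subgaussian, and $Q$ has finite rank. Hence $\E\|Q\Xi\|_2^2=O(1/n)$. By Lemma \ref{lem:stab}$(c)$, the distance from $Qf_n^c$ to $QS^c+\R$ tends to zero almost surely, uniformly in the choice of $f_n$. So the last term of \eqref{eq:upper} is at most $\sup_S-\nu(\Xi\,Q\bar g_f)$, up to a negligible error. By (T1) and \eqref{eq:small}, dropping $Q$ changes the mean of this supremum by at most $C\lambda/\sqrt n$. By (T1) again, the part $\lambda\sum_k2^{-k}\xi_k$ of $\Xi$ contributes at most $C\lambda Lw_\nu(S^c)/\sqrt n$.

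\emph{Step 3. The leading term.} It remains to treat $\Xi'=\sum_k2^{-k}\xi_k'$. The mean of $\hat\gamma_k'$ is a coupling of $\mu$ and $\nu$ of cost $\OT+o(n_k^{-1/2})$. Thus $\E\int c_f\dif\hat\gamma_k'=o(n_k^{-1/2})$ for every $f\in S$. Integrating \eqref{eq:bar} against $\sum_k2^{-k}\hat\gamma_k'$ shows that $(\mu_n-\mu)(\bar f)+\nu(\Xi'\bar g_f)$ is negligible for each fixed $f$. Apply this on a finite net of $S$, and use (T1) for the small increments. This gives
\[
\limsup_n\sqrt n\,\E\sup_{f\in S}\big(-\nu(\Xi'\bar g_f)\big)\le\E\sup_S\GG_\mu .
\]
Together with \eqref{eq:cost} and \eqref{eq:upper}, we obtain
\[
\limsup_n\sqrt n\,\big(\E\,\OT_c(\mu_n,\nu)-\OT\big)\le\E\sup_S\GG_\mu+C\lambda L\big(1+w_\nu(S^c)\big).
\]
Let $\lambda\to0$ and apply Lemma \ref{lem:means}.
\end{proof}

\section{Limits under Pregaussian Function Classes}

\begin{theorem}\label{thm:pre}
Assume \textup{(C)}. If $\FC_c$ is $\mu$-pregaussian or $\FC_c^c$ is $\nu$-pregaussian, then statements $(i)$--$(iv)$ of Theorem \ref{thm:main} hold.
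\end{theorem}

\begin{proof}
In both cases $S$ is pregaussian. By Theorem \ref{thm:main} and symmetry, it suffices to prove \eqref{eq:Z} when $\FC_c^c$ is $\nu$-pregaussian. Given $\eps>0$, choose $\tau$ such that the increments of $\FC_c^c$ with standard deviation at most $2\tau$ have width at most $\eps$. Choose a finite $F\subset S$ whose conjugates form a $\tau$-net of $S^c$. Then choose $\st$ with $\sum_{f\in F}V_\st(\bar f)^{1/2}\le\eps$.

Take independent stratified samples $(X_i)$ and $(X_i')$ of size $n$, with $X_i$ and $X_i'$ in the same stratum. Let $\frac1{2n}\sum_i(\delta_{X_i}\otimes\kappa_i+\delta_{X_i'}\otimes\kappa_i')$ be the disintegration of an OT plan to $\nu$, selected as a function of the pooled empirical measure. Define a field $\xi$ by
\[
\xi\nu=\nu-\frac1n\sum_i\kappa_i=\frac1{2n}\sum_i(\kappa_i'-\kappa_i).
\]
If $f_n$ is a potential for the first sample, then
\[
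\OT_c(\mu_n^\st,\nu)=\mu_n^\st(f_n)+\nu(f_n^c)\le\frac1n\sum_i\int c(X_i,\cdot)\dif\kappa_i+\nu(\xi f_n^c).
\]
Taking expectations and using $\E\xi=0$ yields $b_n\le b_{2n}+\E\,\nu(\xi(f_n^c-g_0))$.

Given the unordered pairs $\{X_i,X_i'\}$, the terms $\kappa_i'-\kappa_i$ carry independent uniform signs. Also $\sum_i(\kappa_i'(h)-\kappa_i(h))^2\le4n\|h\|_2^2$. Hence $\xi$ is $n^{-1/2}$-subgaussian. For $f\in F$, \eqref{eq:bar} gives $\kappa_i(\bar g_f)=-\bar f(X_i)+\int(c_0-c_f)(X_i,\cdot)\dif\kappa_i$. The second moment of the last term, averaged over $i$, is at most $Cb_{2n}\to0$. Therefore $n\,\E\,\nu(\xi\bar g_f)^2\to V_\st(\bar f)/2$.

By Lemma \ref{lem:stab}$(c)$ and the total boundedness of $\FC^c_c$, with probability tending to one $f_n^c$ is within standard deviation $2\tau$ of some $f^c$ with $f\in F$. The complementary event contributes $o(n^{-1/2})$ by (T1) and the Cauchy--Schwarz inequality. Applying (T1) to the small increments, we find $b_n-b_{2n}\le C\eps/\sqrt n$ for all large $n$. Sum this along $n,2n,4n,\dots$ and use $b_{2^jn}\to0$. We get $b_n\le C\eps/\sqrt n$, which proves \eqref{eq:Z}.
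\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Pregaussian Classes that are not Donsker}

Theorem \ref{thm:pre} improves on \cite{HKSM} even for compact spaces. For $k\ge1$ let $d_k=32^k+1$, let $\ell_k\ge d_k^{10}$ be prime, and put $B_k=\mathbb F_{\ell_k}^{d_k}\setminus\{0\}$. Let $\XC=\YC$ be the one-point compactification of the disjoint union of the $B_k$. Let $\mu=\nu$ spread mass $2^{-k}$ uniformly over $B_k$. Set $c(x,y)=2^{-k}$ if $x,y\in B_k$ and $x\cdot y=0$, and $c(x,y)=0$ otherwise. This cost is continuous and symmetric.

Let $f=\inf_yc(\cdot,y)-g(y)$ with $\sup g=0$, so that $0\le f\le1$. For $t>0$,
\[
\{f\ge t\}=\bigcap_{y:\,g(y)>-t}\{c(\cdot,y)\ge t+g(y)\}
\]
is the trace on some $B_k$ of a proper subspace, possibly empty. So, modulo constants, $\FC_c$ lies in the closed convex hull of the indicators of these sets. Block $k$ contains at most $\ell_k^{d_k^2}$ of them, each of measure at most $1/\ell_k$. The maximum of $|\GG_\mu|$ over them has mean at most $Cd_k\sqrt{\log(\ell_k)/\ell_k}$, which is summable. Thus $\FC_c$ is pregaussian and all three limits hold.

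For $n=d_k-1$, however, the sample points in $B_k$ are orthogonal to a common $y\in B_k$. The function $c(\cdot,y)$ belongs to $\FC_c$, and
\[
\sqrt n(\mu_n-\mu)(c(\cdot,y))\ge\sqrt n\,2^{-k}\big(\mu_n(B_k)-2^{-k}/\ell_k\big)\to\infty
\]
in probability. So $\FC_c$ is not Donsker, and by symmetry neither is $\FC_c^c$.

\subsection{Independence of the Two Conditions}

Let $\XC=\YC=\N_0$ and $c(x,y)=\mathbf 1\{x\ne y\}$. Let $\mu=(p_k)$ and $\nu=(q_k)$ with $p_0\ge1/2$ and $0<q_k<p_k$ for $k\ge1$. The OT plan charges all $(k,k)$ and $(k,0)$, so $\mathbf 1\{x\ge1\}$ is the only potential up to constants. For $K\ge2$,
\[
\Sigma_K\le a_K\le2\Sigma_K,\qquad\Sigma_K=\sum_{k\ge1}q_k(1-Kp_k)_+ .
\]
The lower bound counts the mass that cannot stay on the diagonal. For the upper bound, keep $q_k\min(1,Kp_k)$ at $k$, send the rest of $p_k$ to $0$, and fill the rest of $q_k$ from $0$.

If $p_k\asymp k^{-2}$ and $q_k=p_k/2$, then (A) fails. For centered $\zeta$ with $|\zeta|\le1/2$, apply the same plan to $(1+\zeta)\nu$ with cap $K/2$. Weak duality gives $\nu(\zeta(g-g_0))=O(\delta_K)$, uniformly in $\zeta$ and $(f,g)\in\SC_K$. Thus (G) holds with $U_K=\R$.

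If $p_k\asymp(k\log(k+1))^{-2}$ and $q_k=(1-2^{-k})p_k$, then (A) holds. The bias is the sum of the nonnegative terms $\E(\mu_n\{k\}-q_k)_+-(p_k-q_k)_+$. These are of order $\sqrt{p_k/n}$ for $\log_2n\le k\le n^{1/3}$, so $\sqrt n$ times the bias diverges. By Lemma \ref{lem:means} and Theorem \ref{thm:main}, (G) fails.

\appendix
\section{Appendix}

\subsection{Completion of the Proof of Proposition \ref{prop:strat}}\label{app:two}

Assume $(i)$. We derive (Z$'$) by conditioning on balanced labels, an argument related to the small ball criterion of \cite[Chapter 10]{LT}. Fix $\st$, $\eps>0$ and a finite $F\subset S$. By Lemma \ref{lem:means}, $\eps_F=\lim\sqrt n\,\E R_n^F$ can be made arbitrarily small by enlarging $F$. Take i.i.d.\ samples $(X_i)$, $(Y_i)$ of size $n\in q\N$, and let
\[
W_n=\OT_c(\mu_n,\nu_n)-\mu_n(f_0)-\nu_n(g_0)=\min_{\gamma\in\Pi(\mu_n,\nu_n)}\int c_0\dif\gamma .
\]

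For $k=n,\dots,1$, let $\alpha_k$ be the empirical measure of the $k$ unmatched points $X_i$, and let $k^{-1}\sum_i\delta_{X_i}\otimes\kappa_i$ be an OT plan from $\alpha_k$ to $\nu$. Match $Y_k$ to index $i$ with probability $k^{-1}(\mathrm d\kappa_i/\mathrm d\nu)(Y_k)$, and call this point $X_{(k)}$. Given the $X_i$ and the earlier steps, $(X_{(k)},Y_k)$ has the law of this plan. So the chosen index is uniform, and $\alpha_k$ has the law of $\mu_k$.

For $f\in S$ let $M_k(f)$ be $c_f(X_{(k)},Y_k)$ minus its conditional mean. These are martingale differences, with $\E M_k(f)^2\le C(\E\,\OT_c(\mu_k,\nu)-\OT)\to0$ as $k\to\infty$. The conditional mean of $c_0(X_{(k)},Y_k)$ is $\max_F(\alpha_k-\mu)(\bar f)$ plus a copy of $R_k^F$ from \eqref{eq:RF}. From $\alpha_{l-1}-\alpha_l=(\alpha_l-\delta_{X_{(l)}})/(l-1)$ and \eqref{eq:bar},
\[
(\alpha_k-\mu)(\bar f)=\underbrace{(\mu_n-\mu)(\bar f)+\sum_{l=k+1}^n\frac{\bar g_f(Y_l)-\nu(\bar g_f)}{l-1}}_{H_k(f)}+\sum_{l=k+1}^n\frac{M_l(f)-M_l(f_0)}{l-1}.
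\]
The last sum is $o(k^{-1/2})$ in $L^2$, uniformly in $n$. Bounding $W_n$ by the cost of the matching gives
\begin{equation}\label{eq:soar}
\sqrt n\,W_n\le\frac1{\sqrt n}\sum_{k=1}^n\max_FH_k+R,\qquad\limsup_n\E|R|\le2\eps_F .
\end{equation}

Let $N_a,N_a'$ be the label counts of the two samples and $\ell_l$ the label of $Y_l$. Put
\[
\Theta_n=\frac1{\sqrt n}\sum_a\bigg(\Big|N_a-\frac nq\Big|+\Big|N'_a-\frac nq\Big|+\sum_{k=1}^n\Big|\sum_{l=k+1}^n\frac{\mathbf 1\{\ell_l=a\}-1/q}{l-1}\Big|\bigg).
\]
The terms with $k\le sn$ contribute $O(\sqrt s)$ in mean. So by Donsker's invariance principle, $\Theta_n$ converges in law to the norm of a centered Gaussian vector in $\R^{2q}\times L^1((0,1);\R^q)$. Hence $p=\liminf\PP(\Theta_n<\eps)>0$, and $p$ does not depend on $F$.

On the event $\Theta_n<\eps$, the conditional mean of $\sqrt n\,W_n$ given the labels is within $C\eps$ of $\sqrt n\,b_{n,n}$, by the Lipschitz property. On the same event, the conditional means of the $H_k$ contribute at most $C\eps$ to \eqref{eq:soar}. Let $H_k^\circ$ be the conditionally centered part of $H_k$. For $k/n\to s\in(0,1)$, the conditional multivariate CLT gives, in probability,
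\[
\sqrt n\,\E\big[\max_FH_k^\circ\mid\text{labels}\big]\to\E\max_{f\in F}\Big(\GG_\mu^\st(\bar f)+\sqrt{1/s-1}\,\GG_\nu^\st(\bar g_f)\Big)\le\frac{w_\st}{\sqrt s}.
\]
The left side is always at most $C_F\sqrt{n/k}$. Take conditional expectations in \eqref{eq:soar} given $\Theta_n<\eps$. By dominated convergence,
\[
\limsup\sqrt n\,b_{n,n}\le C\eps+2w_\st+2\eps_F/p .
\]
Enlarge $F$, then let $\eps\to0$, and finally use \eqref{eq:ws}. This proves (Z$'$).

If $(iii)$ is assumed instead, Lemma \ref{lem:means} gives \eqref{eq:soar} directly, with $H_k(f)=(\mu_n-\mu)(\bar f)+(\nu_n-\nu)(\bar g_f)$ for all $k$ and with $\limsup\E|R|$ arbitrarily small for large $F$. The same conditioning applies. \qed

\subsection{Proof of Proposition \ref{prop:round}}\label{app:round}

Step 2 produces a universal constant $C_0\ge1$. Put $B=2C_0^2$, and fix $\theta\le1/100$ with $B\le(4\theta)^{-1/4}$. Let $\Lambda=\theta^{-3}$, and choose $t>0$ with $2\Lambda^2t\le\min(\eta/2,1/10)$. Constants $C_*$ may depend on $\theta$ and $t$. The constant $L$ is chosen last and large. Set
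\[
t_j=t(4\theta)^{j-1},\qquad J=\min\{j:t_j\le n^{-2/3}\},\qquad K_j=\frac{nt_j}{LB^j}\quad(1\le j<J),\qquad K_J=1 .
\]
For $j<J$ we have $K_j\ge nt_j^{5/4}/(LB)\ge n^{1/6}/(LB)$. So (A) gives
\begin{equation}\label{eq:sumcost}
\sum_{j\le J}t_ja_{K_j}\le o(n^{-1/2})\sum_{j<J}t_j^{3/8}+n^{-2/3}=o(n^{-1/2}).
\end{equation}
Let $p_0$ and $p_j$ be the densities of $\gamma$ and $\pi_{K_j}$ with respect to $\mu\otimes\nu$. We modify them on null sets so that all bounds and marginal conditions hold everywhere. Write $P_jh(x)=\int p_j(x,y)h(y)\dif\nu(y)$ for functions, and $P_j^*\varrho(y)=\int p_j(x,y)\dif\varrho(x)$ for measures. Let $\alpha=\mu_n+\theta\mu$.

\medskip\noindent\emph{Step 1. Construction.} We track a remaining demand $\beta_j$ on $\YC$ and a remaining supply $s_j$ on $\XC$. Put $v=P_0^*\mu\le2$, $\rho_0=P_0^*\mu_n$ and $\chi=\min(1,(v+t)/\rho_0)$. Let
\[
\Gamma_0=\chi(y)p_0\,\mu_n\otimes\nu,\qquad\beta_1=v+2t-\chi\rho_0,\qquad s_1=t+P_0(1-\chi).
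\]
In round $1\le j<J$, the demand draws on sample points, which reject a fraction $\phi$ of the requests. At the same time the supply is offered to $\YC$, which rejects a fraction $\psi$. Dropping the index $j$ from $P$, $\beta$ and $s$, define
\begin{gather*}
\rho=P^*\alpha,\qquad r=t_j+P(\beta/\rho),\qquad\phi=\frac r{r+\Lambda t_j},\qquad u=(1-\phi)(r-t_j),\\
m=\theta+P^*(\phi\mu_n),\qquad l=P^*(s\alpha),\qquad\psi=\frac l{l+\Lambda^2t_j},\qquad z_j=(1-\psi)P^*(s\mu_n),\\
\Gamma_j=\Big[(1-\phi(x))\frac{\beta(y)}{\rho(y)}+s(x)(1-\psi(y))\Big]p_j\,\mu_n\otimes\nu,\\
\beta_{j+1}=\beta m/\rho,\qquad s_{j+1}=sP\psi+(2\Lambda t_j-u).
\end{gather*}
The marginals of $\Gamma_j$ are $(s_j-s_{j+1}+2\Lambda t_j)\mu_n$ and $(\beta_j-\beta_{j+1}+z_j)\nu$. We always have
\[
\theta\le m\le\rho,\quad0\le u\le\Lambda t_j,\quad0\le z_j\le\Lambda^2t_j,\quad0<\beta_j\le3,\quad t_j\le s_j\le3,\quad l\ge\theta t_j .
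\]
Finally let $\Gamma_J=(s_J\mu_n)\otimes\nu$ and $\Gamma=\sum_{j=0}^J\Gamma_j$. With $\tau=t+2\Lambda\sum_{j<J}t_j$, the marginals of $\Gamma$ are
\begin{equation}\label{eq:marg}
(1+\tau)\mu_n\qquad\text{and}\qquad\Big(v+2t+\sum_{j<J}z_j-\beta_J+\mu_n(s_J)\Big)\nu .
\end{equation}

\noindent\emph{Step 2. Influence of one sample point.} For any of these functions $F$, let $F'$ be its value when $X_i$ is replaced by $x'$, the argument of $F$ being held fixed. Put $\nabla F=|F'-F|$ and $\DD F=\sum_i\int\nabla F\dif\mu(x')$. Let $\iota=(\delta_{X_i}+\delta_{x'})/n$, so that $\sum_i\int\iota\dif\mu(x')=\mu_n+\mu\le\alpha/\theta$. We claim that, with $A_j=AC_0^j$ and a constant $A=A(\theta,t)\ge1/\theta$, the following hold everywhere for $F\in\{\beta_j,s_j\}$:
\begin{equation}\label{eq:ind}
\|\nabla\beta_j\|_1+\alpha(\nabla s_j)\le A_j/n,\qquad\tfrac12\le F'/F\le2,\qquad\DD F\le A_jF .
\end{equation}

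For $j=1$, both $\chi$ and $\beta_1$ are functions of $\rho_0$ with slope at most $C_*/(1+\rho_0)$. Also $\nabla\rho_0\le P_0^*\iota\le2/L$. So $\nabla\chi$ and $\nabla\beta_1$ are at most $C_*P_0^*\iota/(1+\rho_0)$. Now use $P_0^*(\mu_n+\mu)\le\rho_0+2$ and $\beta_1,s_1\ge t$. This gives \eqref{eq:ind}, and in fact $|\log(F'/F)|\le C_*/L$.

Assume \eqref{eq:ind} up to $j$, and let $e=\nabla\beta+3P^*\iota/\theta$, so that $\|e\|_1\le CA_j/n$. The definitions give
\begin{gather*}
\nabla\rho\le P^*\iota,\qquad\nabla r\le P(e/\rho),\qquad\nabla\phi\le\phi\,\nabla r/r,\qquad\nabla u\le\min(1,\Lambda t_j/r)\nabla r,\\
\nabla m\le P^*(\nabla\phi\,\mu_n+\phi'\iota),\qquad\nabla l\le P^*(\nabla s\,\alpha+s'\iota),\qquad\nabla\psi\le\min(\psi,1-\psi')\nabla l/l .
\end{gather*}

\emph{First bound.} We have $\alpha(\nabla u)\le\alpha(\nabla r)\le\|e\|_1$ and $\alpha(sP\nabla\psi)=\nu(l\nabla\psi)\le\|\nabla l\|_1\le CA_j/n$. This controls $\nabla s_{j+1}$. Next, $\nabla\beta_{j+1}\le\nabla\beta+(\beta/\rho)(\nabla m+\nabla\rho)$. The terms with $\iota$ have integral at most $C/(\theta n)$, and
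\[
\nu\big((\beta/\rho)P^*(\nabla\phi\,\mu_n)\big)\le\mu_n(r\nabla\phi)\le\alpha(\nabla r).
\]
So the first bound holds at $j+1$ with $CA_j$ in place of $A_{j+1}$.

\emph{Second bound.} Use $p_j\le K_j$ and the lower bounds on $\rho,m,r,l$. They show that the relative changes of $\rho$, $r$, $\phi$, $m$, $l$, $\psi$, $1-\psi$ and $2\Lambda t_j-u$ are at most
\[
\eps_j=C_*A_jK_j/(nt_j),\qquad\text{where }A_j\eps_j\le C_*2^{-j}/L .
\]
Thus the supremum of $|\log(F'/F)|$ grows by at most $C\eps_j$ in round $j$. It stays below $\log2$ when $L$ is large.

\emph{Third bound.} When all ratios $F'/F$ lie in $[1/2,2]$, an inequality $\DD F\le aF$ passes to products and quotients with $Ca$ in place of $a$. It also passes to sums and to averages with deterministic weights. We have $\DD\rho\le\rho/\theta$. Hence $\DD r\le CA_jr$, $\DD\phi\le CA_j\phi$ and $\DD u\le CA_j(2\Lambda t_j-u)$. Further,
\[
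\DD m\le CA_jm+2P^*(\phi\mu_n)+2\le CA_jm,\qquad\DD l\le(A_j+2/\theta)l,\qquad\DD\psi\le CA_j\psi .
\]
This gives the third bound at $j+1$ with $CA_j$. The constants $C$ in the first and third bounds are universal. Taking $C_0$ larger than both proves \eqref{eq:ind}.

\medskip\noindent\emph{Step 3. Subgaussian fluctuations.} We have $\nabla z_j\le2(1-\psi')P^*(\nabla s\,\alpha+s'\iota)$. Hence $\|\nabla z_j\|_1\le CA_j/n$ and $\DD z_j\le CA_j(1-\psi)l\le CA_j\Lambda^2t_j$. By the Cauchy--Schwarz inequality,
\[
\sum_i\int\nu(|h|\nabla z_j)^2\dif\mu(x')\le CA_j^2\Lambda^2t_j\|h\|_2^2/n .
\]
The series $\sum_jA_j\sqrt{t_j}$ converges by the choice of $\theta$. Let $\xi$ be $\sum_{j<J}(z_j-\E z_j)$ minus its $\nu$-mean. Then $|\xi|\le\eta$. By (T3), $\xi$ is $C_*/\sqrt n$-subgaussian, hence $L/\sqrt n$-subgaussian for large $L$.

\medskip\noindent\emph{Step 4. Decay of demand and supply.} We claim that, pointwise,
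\begin{equation}\label{eq:decay}
\E\beta_j\le3t_j,\qquad\E s_j\le\Lambda t_j/\theta .
\end{equation}
We have $\Var\,\rho_0\le2/L$, and each point contributes at most $1/L$ to $\rho_0$. So for large $L$, $\E(v-\rho_0)_+\le t$ and $\E[1-\chi\mid X_1]\le t$. This proves \eqref{eq:decay} for $j=1$, and also $(1-t)\gamma\le\E\Gamma_0\le\gamma$.

In round $j$, let $Z$ be $\rho(y)$, $r(x)$ or $l(y)$. By Step 2, (T3) applies to $\log Z$ with the bound $CA_j\eps_j\le C_*2^{-j}/L$. This also bounds $\log\E Z-\E\log Z$. So for large $L$ and all $j<J$,
\[
\PP\big(Z\notin[\tfrac12\E Z,3\E Z]\big)\le2\exp(-2^jL/C_*)\le\theta t_j/9 .
\]
By the ratio bounds, conditioning on $X_1=x$ raises the mean of $\beta$ or $s$ by a factor of at most $2$, and that of $\beta(y)\phi(x)$ by at most $4$. Assuming \eqref{eq:decay} at $j$, we get $\E r\le4t_j/\theta$ and $\E l\le3\Lambda t_j/\theta$. Outside the respective exceptional events we thus have $\rho\ge1/2$, $\phi\le12\theta^2$ and $\psi\le9\theta^2$. Since $\beta_{j+1}\le3\cdot\mathbf 1\{\rho<1/2\}+2\theta\beta+2\beta P^*(\phi\mu_n)$, we obtain
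\begin{align*}
\E\beta_{j+1}&\le\theta t_j/3+6\theta t_j+8\big(36\theta^2t_j+\theta t_j/3\big)\le12\theta t_j=3t_{j+1},\\
\E s_{j+1}&\le9\theta\Lambda t_j+\theta t_j/3+2\Lambda t_j\le4\Lambda t_j=\Lambda t_{j+1}/\theta .
\end{align*}
This proves \eqref{eq:decay}.

It follows that $\E\Gamma_j\le\Lambda^2t_j\pi_{K_j}$ for $1\le j\le J$. Put $\kappa=\Lambda^2\sum_{j\le J}t_j$ and $\bar\pi_n=\kappa^{-1}\Lambda^2\sum_{j\le J}t_j\pi_{K_j}$. Then $t\le\tau\le\kappa\le1/10$ and
\begin{equation}\label{eq:sandwich}
(1-t)\gamma\le\E\Gamma\le\gamma+\kappa\bar\pi_n,\qquad\bar\pi_n\le\frac n{2L}\,\mu\otimes\nu .
\end{equation}
By \eqref{eq:sumcost}, $\bar\pi_n$ has cost $\OT+o(n^{-1/2})$. The mass of $\Gamma$ is deterministic, so \eqref{eq:marg} and \eqref{eq:decay} give $\E\|[\Gamma]_2-[\E\Gamma]_2-\xi\nu\|\le C_*t_J\le C_*n^{-2/3}$.

\medskip\noindent\emph{Step 5. Correction of the mean.} Let $\lambda=(1-\tau)/2$ and define $\gamma^+$ by
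\[
\gamma+(1-\lambda)\bar\pi_n=\E\Gamma+\lambda\gamma^+ .
\]
Its first marginal is $\mu$, and \eqref{eq:sandwich} gives $0\le\gamma^+\le\frac14\gamma+\frac32\bar\pi_n$. So $\gamma^+$ is again admissible. Apply the construction to $\gamma,\gamma^+,\gamma^{++},\dots$ with the same sample, obtaining $\Gamma^{(0)},\Gamma^{(1)},\dots$, and set $\hat\gamma=\frac12\sum_{k\ge0}\lambda^k\Gamma^{(k)}$. Its first marginal is $\mu_n$, and the defining identities telescope to $\E\hat\gamma=\frac12(\gamma+\bar\pi_n)$. The weights $\lambda^k/2$ sum to at most one, so the bounds on the field and on the error are preserved. \qed

\end{document}
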